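\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assx}{Assumption $\mathbf x$}
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bd}{\mathbf d}
\newcommand{\br}{\mathbf r}
\newcommand{\toindis}{\overset{\mathrm d}{\longrightarrow}}
\newcommand{\remend}{\hfill$\blacktriangleleft$}

\title[High degrees in recursive DAGs with freezing via one-step recursions]
{High degrees in uniform recursive directed acyclic graphs with freezing
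via one-step recursions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a random graph in which each new vertex connects to $m$ uniformly
chosen active vertices and in which, at prescribed steps, a uniformly chosen
active vertex is frozen. Engel and Lodewijks showed that the degrees of finitely
many uniformly chosen vertices have asymptotically independent geometric tails,
up to and beyond the scale of the maximum degree. We give a short proof of this
theorem. Once rescaled, the joint tail is almost a weighted average of its values
one step earlier, so that induction gives both the upper and the lower bound. A
second recursion of this kind is Euler's scheme for an explicit linear
differential equation. It gives their central limit theorem for the labels and
greedy longest paths of high-degree vertices, under a weaker hypothesis. Neither
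proof needs the Kingman coalescent construction.
\end{abstract}

\maketitle

\section{Introduction}

The uniform recursive directed acyclic graph (URD) is one of the simplest models
of a growing network: vertices arrive one at a time and send edges to $m$ earlier
vertices, chosen uniformly at random. For $m=1$ this is the random recursive
tree. Devroye and Lu~\cite{DL} found the first-order growth of the maximum degree
of the URD, and Devroye and Janson~\cite{DJ} analysed its long and short paths.
Bellin, Blanc-Renaudie, Kammerer and Kortchemski~\cite{BBKK} added
\emph{freezing} to the tree model. At prescribed steps a random vertex is frozen,
and it receives no edges afterwards.

Fine information on large degrees comes from the joint degree tail of several
uniformly chosen vertices. For the random recursive tree, Addario-Berry and
Eslava~\cite{AE} estimated this tail by rebuilding the tree from Kingman's
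coalescent. Eslava~\cite{Esl} and Lodewijks~\cite{Lod} used the same construction
for the depths and labels of high-degree vertices, and Eslava, Lodewijks and
Ortgiese~\cite{ELO} obtained a tail estimate for weighted trees without it. Engel
and Lodewijks~\cite{EL} recently treated the URD with freezing. They construct a
coalescent for this model and prove that it has the right law. They then study
the sets of steps at which given vertices are selected, and the first step at
which two of these sets meet. For labels and paths they also use the FKG
inequality, couplings of the selection sets, and a comparison with independent
copies on several scales.

The purpose of this article is to prove the two central results of~\cite{EL}, the
joint degree tail and the limit theorem for labels and paths, directly from the
definition of the graph. A uniform sample of active vertices is still a uniform
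sample when the last step of the construction is undone. This gives a recursion
for the joint tail, and the tail estimate follows by induction, for active and
frozen vertices together. A second recursion handles labels and paths, for any
number of vertices at once.

Several ingredients come from earlier work. Treating a new vertex and its $m$
targets as one set, the inequality behind our upper bound, and the bound of order
$\sum_iA_i^{-2}$ on interactions between sampled vertices (with $A_i$ the number
of active vertices) all appear in~\cite{EL}, and for the random recursive tree
in~\cite{AE}. Our recursions can be read as a first-step analysis of the
coalescents used there. Following a greedy path through sets of $m$ vertices is
the `connection set' idea of~\cite{EL}. For one vertex, our first recursion is
the classical recurrence for expected degree counts, whose study goes back to Na
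and Rapoport~\cite{NR}. The exponential and Poisson variables in
Section~\ref{sec:paths} are familiar from continuous-time embeddings of recursive
trees, and the comparison made there is the usual convergence proof for Euler's
method. Our contribution is to show that the one-step recursions alone are
enough.

\section{Model definition and results}

We use the model and the hypotheses of~\cite{EL}. Fix $m\in\N$ and put
$\theta=(m+1)/m$. For a \emph{choice sequence} $\mathbf x\in\{-1,1\}^\N$, let
$A_i=x_1+\dots+x_i$.

\begin{definition}[URD with freezing]
Suppose that $A_1,\dots,A_n\geq1$. The graph $G^{(1)}$ is a single active vertex,
labelled $1$. For $2\leq i\leq n$ we obtain $G^{(i)}$ from $G^{(i-1)}$ as follows.
\begin{itemize}
\item If $x_i=1$ (a \emph{birth step}), add an active vertex labelled $i$, with
edges directed to $m\wedge A_{i-1}$ distinct active vertices of $G^{(i-1)}$ chosen
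uniformly at random. We call these the \emph{targets} of $i$.
\item If $x_i=-1$ (a \emph{freezing step}), freeze a uniformly chosen active
vertex and record that this happened at step $i$.
\end{itemize}
\end{definition}

Let $\mathbb A_i$ be the set of active vertices of $G^{(i)}$, so that
$|\mathbb A_i|=A_i$, and let $\deg_i(v)$ be the in-degree of $v$ in $G^{(i)}$. The
set of freezing steps in $[n]$ is $\mathcal F_n$, and $F_n=|\mathcal F_n|$ is the
number of frozen vertices of $G^{(n)}$. We write $|\bd|$ for the sum of the
entries of a vector $\bd$, and
\[
h_i=\sum_{t=1}^i\ind_{\{x_t=1\}}\frac1{A_t}
\]
for the quantity called $h_i^+$ in~\cite{EL}. The choice sequence may depend on
$n$.

\begin{assx}
Let $\delta\in(0,1/2)$ and $\eps,\eta\in(0,1)$. There are integers
$I=I(n)\leq n$ tending to infinity such that, for all large $n$:
\begin{enumerate}
\item $A_i\geq1$ for all $i<n$;
\item $h_I\leq\eps h_n$;
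\item $A_i\geq i^{1/2+\delta}$ for all $I\leq i\leq n$;
\item $I\leq F_n^\eta$.
\end{enumerate}
\end{assx}

\subsection{Statement of the main results}

\subsubsection{Joint degree distribution}
The main theorem is~\cite[Theorem 2.4]{EL}. For the random recursive tree it is
due to Addario-Berry and Eslava~\cite{AE}.

\begin{theorem}\label{thm:deg}
Fix $c\in(0,m+1)$ and $k,\ell\in\N_0$ with $k+\ell\geq1$. Suppose that
Assumption~$\mathbf x$ holds with $\eps,\eta<1-c/(m+1)$. Choose distinct active
vertices $V_1,\dots,V_k$ and distinct frozen vertices $V_{k+1},\dots,V_{k+\ell}$
of $G^{(n)}$ uniformly at random. There is $\alpha\in(0,1)$ such that
\[
\Prob\big(\deg_n(V_j)\geq d_j\text{ for all }j\in[k+\ell]\big)
=\theta^{-|\bd|}\big(1+o(I^{-\alpha})\big),
\]
uniformly over $\bd\in\N_0^{k+\ell}$ with $d_1,\dots,d_k<ch_n$ and
$d_{k+1},\dots,d_{k+\ell}<c\log F_n$. If $\ell=0$, Part~(4) of the assumption is
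not needed.
\end{theorem}

\subsubsection{Near-maximal degrees}
For $r\in\mathbb Z$, let $X_r$ and $X_{\geq r}$ count the active vertices of
$G^{(n)}$ whose degree is equal to, respectively at least,
$\lfloor\log_\theta A_n\rfloor+r$. Define $Y_r$ and $Y_{\geq r}$ in the same way
for frozen vertices, with $F_n$ in place of $A_n$. Theorem~\ref{thm:deg} gives
the Poisson limit of~\cite[Theorem 2.7]{EL}.

\begin{corollary}\label{cor:poi}
Suppose that Assumption~$\mathbf x$ holds with
$\eps,\eta<1-1/((m+1)\log\theta)$. Consider a subsequence along which the
fractional parts of $\log_\theta A_n$ and $\log_\theta F_n$ tend to
$\eps^{\mathrm a}$ and $\eps^{\mathrm f}$. For integers $i<i'$ and $j<j'$, the
variables $X_i,\dots,X_{i'-1},X_{\geq i'},Y_j,\dots,Y_{j'-1},Y_{\geq j'}$ converge
jointly along it to independent Poisson variables. The limiting means are
$(1-\theta^{-1})\theta^{-r+\eps^{\mathrm a}}$ for $X_r$ and
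$\theta^{-r+\eps^{\mathrm a}}$ for $X_{\geq r}$, and the same with
$\eps^{\mathrm f}$ for $Y_r$ and $Y_{\geq r}$.
\end{corollary}

The other results on degrees in~\cite{EL} (a law of large numbers, the tail of
the maximum, and a normal limit for the counts) are derived there from
Theorem~\ref{thm:deg} through factorial moments. Those derivations use nothing
further about the graph, and we do not repeat them.

\subsubsection{Labels and greedy longest paths}
For a vertex $v\neq1$, let $v_{\max}$ be its target with the largest label. The
\emph{greedy longest path} is given by $\mathrm{GP}(1)=\varnothing$ and
$\mathrm{GP}(v)=\{v\}\cup\mathrm{GP}(v_{\max})$. Its length is
$u(v)=|\mathrm{GP}(v)|$.

\begin{theorem}\label{thm:path}
Fix $k\in\N$, and suppose that Parts~(1) and~(3) of Assumption~$\mathbf x$ hold
with $I=o(\sqrt{h_n})$. For $j\in[k]$, let $d_j=d_j(n)\to\infty$ be integers with
$d_j/h_n\to b_j\in[0,m+1)$, and put
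\[
\sigma_j^2=mh_n-\frac{m\,d_j}{(m+1)^2},\qquad \rho_j=\frac{mb_j}{(m+1)^2-b_j}.
\]
Choose distinct active vertices $V_1,\dots,V_k$ of $G^{(n)}$ uniformly at random.
Conditionally on the event
$\mathcal D=\{\deg_n(V_j)\geq d_j\text{ for all }j\in[k]\}$,
\[
\bigg(\frac{u(V_j)-(mh_n-\frac m{m+1}d_j)}{\sigma_j},\,
\frac{h_{V_j}-(h_n-\frac1{m+1}d_j)}{\sqrt{d_j}/(m+1)}\bigg)_{j\in[k]}
\toindis\Big(M_j\sqrt{\rho_j}+N_j\sqrt{1-\rho_j},\,M_j\Big)_{j\in[k]},
\]
where $M_1,N_1,\dots,M_k,N_k$ are independent standard normal variables.
\end{theorem}

\begin{remark}
This contains~\cite[Theorem 2.15]{EL}, which assumes
$I=\cO(h_n^{\gamma_0(1/2-\delta)})$ with $\gamma_0(1/2-\delta)<1/2$. The weaker
condition $I=o(\sqrt{h_n})$ is obtained there for $k=1$ only.\remend
\end{remark}

\noindent\textbf{Structure of the paper.}
Section~\ref{sec:samples} contains two elementary lemmas. We prove
Theorem~\ref{thm:deg} in Section~\ref{sec:tail}, Corollary~\ref{cor:poi} in
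Section~\ref{sec:large}, and Theorem~\ref{thm:path} in Section~\ref{sec:paths}.

\section{Uniform samples in the URD model with freezing}\label{sec:samples}

From now on $A_1,\dots,A_n\geq1$. A \emph{sample at time $i$} is a tuple
$(U_1,\dots,U_p)$ of distinct vertices of $\mathbb A_i$ that, given $G^{(i)}$, is
uniform among all such tuples. Any subtuple of a sample, in any fixed order, is a
sample.

At a birth step $i\geq2$, let $S$ consist of $i$ and its targets, and put
$s=|S|=(m+1)\wedge A_i$. A sample at time $i$ satisfies
\begin{equation}\label{eq:hit}
\Prob(U_j\in S)=\frac s{A_i},\qquad
\Prob(U_j,U_{j'}\in S)=\frac{s(s-1)}{A_i(A_i-1)}\leq\frac{s^2}{A_i^2}
\quad(j\neq j').
\end{equation}
The \emph{pattern} of the sample records, for each $j$, whether $U_j$ equals $i$,
is a target of $i$, or lies outside $S$.

\begin{lemma}\label{lem:undo}
Let $(U_1,\dots,U_p)$ be a sample at time $i\geq2$.
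\begin{enumerate}
\item[(a)] If $x_i=-1$, appending the vertex frozen at step $i$ gives a sample at
time $i-1$.
\item[(b)] If $x_i=1$, the pattern is independent of $G^{(i-1)}$. Given the
pattern, the $U_j$ other than $i$, followed by the unsampled targets of $i$ in
uniformly random order, form a sample at time $i-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $G^{(i-1)}$, the joint law of the sample and of the choice made at step $i$
is invariant under permutations of $\mathbb A_{i-1}$. These permutations preserve
the pattern, and they act transitively on tuples of distinct elements of a given
length. This gives uniformity in both parts. The conditional law of the pattern
depends only on $A_i$, $m$ and $p$, which gives the independence.
\end{proof}

We also need a lower bound on $h$. It is a variant of~\cite[Lemma 16]{BBKK}
and~\cite[Lemma 4.4]{EL}.

\begin{lemma}\label{lem:h}
For $0\leq a<b\leq n$ we have $h_b-h_a\geq\log(b/(2a+2))$. In particular,
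$h_n\geq\log(n/2)$.
\end{lemma}

\begin{proof}
The number $v_i$ of vertices of $G^{(i)}$, with $v_0=0$, satisfies
$i/2\leq v_i\leq i$ and $A_i\leq v_i$. Hence
$h_b-h_a\geq\sum_{r=v_a+1}^{v_b}1/r\geq\log\frac{v_b+1}{v_a+1}
\geq\log\frac b{2a+2}$.
\end{proof}

\section{The degree distribution and large degrees}

\subsection{The joint degree tail}\label{sec:tail}

We identify a frozen vertex by the step at which it was frozen. Fix $K\in\N$ and
$t_1,\dots,t_K\in\mathcal F_n\cup\{\infty\}$, with the finite $t_j$ distinct. Let
$i\in[n]$ and $\bd\in\N_0^K$. If $t_j\leq i$, let $U_j$ be the vertex frozen at
step $t_j$. Call $j$ \emph{live} if $t_j>i$ and $d_j\geq1$, and let the $U_j$ with
$j$ live form a sample at time $i$. Define
\[
q_i(\bd)=\theta^{|\bd|}\,
\Prob\big(\deg_i(U_j)\geq d_j\text{ for all $j$ with }d_j\geq1\big),
\]
and set $q_i(\bd)=0$ if more than $A_i$ indices are live. Note that
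$q_i(\mathbf0)=1$. Finally, for $I\leq i\leq n$, put
$R_i=\sum_{t=I+1}^iA_t^{-2}$.

\begin{proposition}\label{prop:tail}
\leavevmode
\begin{enumerate}
\item[(a)] We have $q_i(\bd)\leq1$ for all $i\in[n]$ and all $\bd$.
\item[(b)] Let $I\in[n]$ be such that $A_i\geq K\vee(m+1)$ for $I\leq i\leq n$.
Let $z>1$ and $\gamma=(m+1)(1-1/z)$. Then, for $I\leq i\leq n$ and all $\bd$,
\begin{equation}\label{eq:lower}
1-q_i(\bd)\leq K^2(m+1)^2R_i
+\sum_{j\colon d_j\geq1}z^{d_j}\e^{-\gamma(h_{t_j\wedge i}-h_I)}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{The recursion.} Let $i\geq2$, and suppose that at most $A_i$ indices are
live. A freezing step changes no degree, so Lemma~\ref{lem:undo}(a) gives
$q_i(\bd)=q_{i-1}(\bd)$.

At a birth step, let $J$ be the set of live $j$ with $U_j\in S$. If some live
$U_j$ equals $i$, it has degree $0<d_j$ and the event defining $q_i(\bd)$ fails.
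Given $J$, this happens with probability $|J|/s$. Otherwise, step $i$ adds one to
the degree of $U_j$ exactly when $j\in J$, and the live $U_j$ form a sample at
time $i-1$ by Lemma~\ref{lem:undo}(b). Therefore
\begin{equation}\label{eq:rec}
q_i(\bd)=\E\big[w\,q_{i-1}(\bd-\ind_J)\big],\qquad\text{where }
w=\theta^{|J|}\Big(1-\frac{|J|}s\Big).
\end{equation}
Since $|J|\leq s\leq m+1$, Bernoulli's inequality gives
$0\leq1-|J|/s\leq(1-\frac1{m+1})^{|J|}=\theta^{-|J|}$. Thus
\begin{equation}\label{eq:w}
0\leq w\leq1,\qquad\text{and}\qquad w=1\ \text{ if }s=m+1\text{ and }|J|\leq1.
\end{equation}

\textbf{Upper bound.} We have $q_1(\bd)=0$ for $\bd\neq\mathbf0$, so (a) follows
from~\eqref{eq:rec} and~\eqref{eq:w} by induction on $i$.

\textbf{Lower bound.} We use induction on $i\geq I$. At $i=I$ the
bound~\eqref{eq:lower} is trivial: either $\bd=\mathbf0$, or the sum has a term
that is at least $1$. A freezing step leaves the left-hand side unchanged and
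does not decrease the right-hand side. At a birth step we have $s=m+1$, so
\eqref{eq:rec}, \eqref{eq:w} and (a) give
\[
1-q_i(\bd)\leq\Prob(|J|\geq2)+\E\big[1-q_{i-1}(\bd-\ind_J)\big].
\]
By~\eqref{eq:hit}, the first term is at most $K^2(m+1)^2A_i^{-2}$. By the
induction hypothesis, the second is at most
\[
K^2(m+1)^2R_{i-1}+\sum_{j\colon d_j\geq1}z^{d_j}\,
\E\big[z^{-\ind_{\{j\in J\}}}\big]\,\e^{-\gamma(h_{t_j\wedge(i-1)}-h_I)}.
\]
For live $j$, the expectation equals
$1-\gamma/A_i\leq\e^{-\gamma(h_i-h_{i-1})}$, again by~\eqref{eq:hit}. For the
other $j$ in the sum it equals $1$, and $t_j<i$. This proves~\eqref{eq:lower}.
\end{proof}

It remains to choose $z$.

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
Put $K=k+\ell$ and $t_1=\dots=t_k=\infty$. Draw distinct $t_{k+1},\dots,t_K$
uniformly from $\mathcal F_n$, independently of the graph. The vertices frozen at
these steps are uniformly chosen distinct frozen vertices. So the probability in
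the theorem equals $\theta^{-|\bd|}\E[q_n(\bd)]$, where the expectation is over
the $t_j$. By Proposition~\ref{prop:tail}(a) it is enough to bound
$\E[1-q_n(\bd)]$ from above. Part~(3) of Assumption~$\mathbf x$ shows that
Proposition~\ref{prop:tail}(b) applies for large $n$, and that
$R_n=\cO(I^{-2\delta})$.

Choose $\zeta\in(\eta,1)$ such that
$\kappa=\min\{1-\eps,\zeta-\eta\}$ exceeds $c/(m+1)$. Since
$\gamma/\log z\to m+1$ as $z\downarrow1$, we can fix $z>1$ with
$\beta=\gamma\kappa-c\log z>0$.

For $j\leq k$, Part~(2) gives $h_n-h_I\geq\kappa h_n$. The $j$th term
in~\eqref{eq:lower} is then at most $\e^{-\beta h_n}\leq(2/n)^\beta$, by
Lemma~\ref{lem:h}. For $j>k$ we have $\Prob(t_j<F_n^\zeta)\leq F_n^{\zeta-1}$, and
on this event we use $1-q_n(\bd)\leq1$. If $t_j\geq F_n^\zeta$, then Part~(4) and
Lemma~\ref{lem:h} give
\[
h_{t_j}-h_I\geq\log\big(F_n^\zeta/(4I)\big)\geq\kappa\log F_n-\log4,
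\]
so the $j$th term is at most $4^\gamma F_n^{-\beta}$. Since $I\leq n$, and
$I\leq F_n$ when $\ell\geq1$, we conclude that
\[
0\leq\E[1-q_n(\bd)]=\cO\big(I^{-2\delta}+I^{-\beta}+I^{-(1-\zeta)}\big),
\]
uniformly in $\bd$. Any positive $\alpha<\min\{2\delta,\beta,1-\zeta\}$ has the
required property.
\end{proof}

\subsection{Large degree vertices}\label{sec:large}

The following is the standard moment argument, as in~\cite{AE,EL}.

\begin{proof}[Proof of Corollary~\ref{cor:poi}]
Choose $c$ with $1/\log\theta<c<(m+1)(1-\eps\vee\eta)$. Each value in $[A_n]$ is
taken by $A_i$ at some birth step, so $h_n\geq\log A_n$. As $A_n,F_n\to\infty$,
Theorem~\ref{thm:deg} therefore covers active degrees $\log_\theta A_n+\cO(1)$ and
frozen degrees $\log_\theta F_n+\cO(1)$.

Consider a joint factorial moment of total order $k$ in the $X$ variables and
$\ell$ in the $Y$ variables. These variables count disjoint sets of vertices, so
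the moment equals $(1+o(1))A_n^kF_n^\ell$ times the probability that each of
$V_1,\dots,V_{k+\ell}$ has degree equal to, or at least, a prescribed value. Write
$\ind_{\{\deg=d\}}=\ind_{\{\deg\geq d\}}-\ind_{\{\deg\geq d+1\}}$ and apply
Theorem~\ref{thm:deg} to each term of the expansion. Up to a factor $1+o(1)$, the
probability is a product with one factor $(1-\theta^{-1})\theta^{-d}$ for each
condition $\deg=d$ and one factor $\theta^{-d}$ for each condition $\deg\geq d$.
So all joint factorial moments converge to those of the stated independent
Poisson variables, which implies convergence in
distribution~\cite[Theorem 6.10]{JLR}.
\end{proof}

\section{Labels and greedy paths of vertices with large degrees}\label{sec:paths}

Put $y_i=h_i-h_I$ and $\bar u(v)=|\mathrm{GP}(v)\setminus[I]|$. Then
$0\leq u(v)-\bar u(v)\leq I$. Moreover, $\bar u(v)=0$ for $v\leq I$, and
$\bar u(v)=1+\bar u(v_{\max})$ for $v>I$.

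Let $E_0,E_1,\dots$ be independent standard exponential variables, let $\Pi$ be an
independent Poisson process of rate $m$, and set
\[
\Gamma_r=E_0+\frac{E_1+\dots+E_r}{m+1}.
\]
We show that, given $\mathcal D$, the age $h_n-h_{V_j}$ behaves like
$\Gamma_{d_j}$ and the path length behaves like $\Pi(y_n-\Gamma_{d_j})$,
independently for different $j$.

\subsection{Comparison with a differential equation}

For $j\in[k]$, fix $\omega_j\in\mathbb C$ with $|\omega_j|=1$ and a smooth
function $f_j\colon\mathbb R\to\mathbb C$ with $|f_j|\leq1$ and $|f_j'|\leq1$. We
use states $\br\in(\N_0\cup\{*\})^k$. A coordinate $r_j\in\N_0$ stands for a
vertex that must have degree at least $r_j$. The symbol $*$ stands for a set of
$m$ targets, from which a greedy path continues.

Given $\br$ and $I\leq i\leq n$, split a sample at time $i$ into blocks
$C_1,\dots,C_k$, where $|C_j|=1$ if $r_j\in\N_0$ and $|C_j|=m$ if $r_j=*$. With
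$U_j=\max C_j$, define
\[
\Phi_i(\br)=\E\prod_{j=1}^kZ_j,\qquad
Z_j=\begin{cases}
\theta^{r_j}\ind_{\{\deg_i(U_j)\geq r_j,\ U_j>I\}}\,
f_j(y_{U_j})\,\omega_j^{\bar u(U_j)}&\text{if }r_j\in\N_0,\\[2pt]
\omega_j^{\bar u(U_j)}&\text{if }r_j=*.
\end{cases}
\]
Its continuous counterpart is $\Psi_y(\br)=\prod_{j=1}^k\psi_j(y,r_j)$ for
$y\geq0$, where
\[
\psi_j(y,r)=\E\Big[\ind_{\{\Gamma_r\leq y\}}f_j(y-\Gamma_r)\,
\omega_j^{1+\Pi(y-\Gamma_r)}\Big]\quad(r\in\N_0),\qquad
\psi_j(y,*)=\E\,\omega_j^{\Pi(y)}=\e^{m(\omega_j-1)y}.
\]
Let $\|\cdot\|$ be the supremum norm over states. Clearly $\|\Psi_y\|\leq1$, and
Proposition~\ref{prop:tail}(a) gives $\|\Phi_i\|\leq1$.

\begin{proposition}\label{prop:euler}
If $A_i\geq k(m+1)$ for $I\leq i\leq n$, then $\|\Phi_n-\Psi_{y_n}\|\leq CR_n$,
where $C$ depends only on $m$ and $k$.
\end{proposition}

\begin{proof}
All implicit constants depend only on $m$ and $k$. Let $\br^{j\to r}$ be $\br$
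with its $j$th coordinate replaced by $r$. For a function $g$ of the state,
define
\[
(L_yg)(\br)=\sum_{j=1}^k\begin{cases}
(m+1)\big(g(\br^{j\to r_j-1})-g(\br)\big)&\text{if }r_j\geq1,\\
\omega_jf_j(y)\,g(\br^{j\to*})-g(\br)&\text{if }r_j=0,\\
m(\omega_j-1)\,g(\br)&\text{if }r_j=*.
\end{cases}
\]
At a freezing step, $y_i=y_{i-1}$, and $\Phi_i=\Phi_{i-1}$ by
Lemma~\ref{lem:undo}(a). At a birth step $i>I$, put $a=1/A_i=y_i-y_{i-1}$. We
claim that, uniformly over states,
\begin{equation}\label{eq:euler}
\Phi_i=(1+aL_{y_i})\Phi_{i-1}+\cO(a^2),\qquad
\Psi_{y_i}=(1+aL_{y_i})\Psi_{y_{i-1}}+\cO(a^2).
\end{equation}

\textbf{The graph.} Condition on the pattern and use Lemma~\ref{lem:undo}(b).
By~\eqref{eq:hit}, the patterns with at least two sampled vertices in $S$ have
total probability $\cO(a^2)$. Given any such pattern, $\prod_j|Z_j|$ has
expectation at most $\theta^k$. Indeed, the product vanishes unless each $U_j$
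with $r_j\geq1$ differs from $i$ and has $\deg_{i-1}(U_j)\geq r_j-1$, and
Proposition~\ref{prop:tail}(a) applies to these vertices at time $i-1$.

Now suppose that at most one sampled vertex lies in $S$. If $i\in C_j$, then
$U_j=i$ and $\bar u(U_j)=1+\bar u(i_{\max})$. In this case the $m$ targets of $i$
are unsampled, and they take the place of $C_j$ at time $i-1$. The conditional
expectation of $\prod_jZ_j$ is therefore $\Phi_{i-1}(\br)$, except in the
following cases.
\[
\begin{array}{llll}
\text{state}&\text{event}&\text{probability}&\text{conditional expectation}\\
\hline
r_j\geq1&U_j\text{ is a target of }i&ma+\cO(a^2)&
\theta\,\Phi_{i-1}(\br^{j\to r_j-1})\\
r_j\geq1&U_j=i&a+\cO(a^2)&0\\
r_j=0&U_j=i&a+\cO(a^2)&\omega_jf_j(y_i)\,\Phi_{i-1}(\br^{j\to*})\\
r_j=*&i\in C_j&ma+\cO(a^2)&\omega_j\,\Phi_{i-1}(\br)
\end{array}
\]
Summing over the cases and using $m\theta=m+1$ gives the first relation
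in~\eqref{eq:euler}.

\textbf{The continuous model.} Conditioning on $E_r$ gives
\begin{align*}
\psi_j(y,0)&=\int_0^y\e^{-(y-x)}\omega_jf_j(x)\psi_j(x,*)\,\mathrm dx,\\
\psi_j(y,r)&=\int_0^y(m+1)\e^{-(m+1)(y-x)}\psi_j(x,r-1)\,\mathrm dx\qquad(r\geq1).
\end{align*}
Differentiating and using the product rule, we get $\partial_y\Psi_y=L_y\Psi_y$.
The operators $L_y$ and $\partial_yL_y$ have norms at most $2k(m+1)$ and $k$. So
the first two derivatives of $\Psi_y$ are $\cO(1)$, and Taylor's formula gives the
second relation in~\eqref{eq:euler}.

\textbf{Adding the errors.} The value $((1+aL_y)g)(\br)$ equals
$(1-a\lambda)g(\br)$ plus a combination of values of $g$ whose coefficients have
total modulus at most $a\lambda$. Here $\lambda$ is the sum over $j$ of $m+1$, $1$
or $m$, according as $r_j\geq1$, $r_j=0$ or $r_j=*$. Since
$a\lambda\leq ak(m+1)\leq1$, the operator $1+aL_y$ has norm at most $1$.
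By~\eqref{eq:euler}, each step thus increases $\|\Phi_i-\Psi_{y_i}\|$ by at most
$CA_i^{-2}$. At $i=I$ this norm is zero, because $\Phi_I$ and $\Psi_0$ are both
the indicator of the state $(*,\dots,*)$.
\end{proof}

\subsection{The central limit theorem}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
By Part~(3) of Assumption~$\mathbf x$, Proposition~\ref{prop:euler} applies for
large $n$, and $R_n\to0$. Put $T_j=y_n-\Gamma_{d_j}$. Since $h_n\to\infty$ and
$h_I\leq I=o(\sqrt{h_n})$, the law of large numbers gives
\begin{equation}\label{eq:T}
T_j/h_n\to1-b_j/(m+1)>0\qquad\text{in probability}.
\end{equation}

First take $\br=\bd$, $f_j\equiv1$ and $\omega_j=1$ in
Proposition~\ref{prop:euler}. This gives
$\theta^{|\bd|}\Prob(\mathcal D,\ \min_jV_j>I)\to1$. But
$\theta^{|\bd|}\Prob(\mathcal D)\leq1$ by Proposition~\ref{prop:tail}(a). Hence
$\theta^{|\bd|}\Prob(\mathcal D)\to1$ and
$\Prob(\min_jV_j>I\mid\mathcal D)\to1$. With $T_j^+=T_j\vee0$,
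Proposition~\ref{prop:euler} now shows that, uniformly over all admissible $f_j$
and $\omega_j$,
\[
\E\bigg[\prod_{j=1}^kf_j(h_{V_j}-h_I)\,\omega_j^{\bar u(V_j)}\,\bigg|\,
\mathcal D\bigg]
=\prod_{j=1}^k\E\Big[f_j(T_j)\,\omega_j^{1+\Pi(T_j^+)}\Big]+o(1).
\]
For fixed real $\xi_j$ and $\nu_j$, take
$f_j(y)=\exp(\sqrt{-1}\,\xi_j(m+1)y/\sqrt{d_j})$ and
$\omega_j=\exp(\sqrt{-1}\,\nu_j/\sigma_j)$. These are admissible for large $n$,
since $d_j\to\infty$. Also, $\sigma_j$ is of order $\sqrt{h_n}$, so
$|u-\bar u|\leq I=o(\sigma_j)$. By L\'evy's continuity theorem, it therefore
suffices to prove the stated limit for one index $j$, with $(u(V_j),h_{V_j})$
replaced by $(\Pi(T_j^+),\,h_n-\Gamma_{d_j})$.

Drop the index $j$, and work on the event $\{T>0\}$, whose probability tends to
one. Put
\[
M^{(n)}=\frac{d-(m+1)\Gamma_d}{\sqrt d},\qquad
N^{(n)}=\frac{\Pi(T)-mT}{\sqrt{mT}}.
\]
The central limit theorem shows that $M^{(n)}$ is asymptotically standard normal.
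Given $\Gamma_d$, the variable $\Pi(T)$ is Poisson with mean $mT$, and this mean
tends to infinity in probability. So $(M^{(n)},N^{(n)})$ converges to a pair of
independent standard normal variables. The rescaled label is exactly $M^{(n)}$,
and the rescaled path length is
\[
\frac{\Pi(T)-(mh_n-\frac m{m+1}d)}\sigma
=\frac{m\sqrt d}{(m+1)\sigma}\,M^{(n)}+\frac{\sqrt{mT}}\sigma\,N^{(n)}
-\frac{mh_I}\sigma.
\]
The last term tends to zero. The squares of the two coefficients tend to
$mb/((m+1)^2-b)=\rho$ and, in probability by~\eqref{eq:T}, to
$(m+1)(m+1-b)/((m+1)^2-b)=1-\rho$. Slutsky's theorem completes the proof.
\end{proof}

\end{document}
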